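\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\PP{\mathbf{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\Ho{\mathring{H}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[L\'evy operators in convex domains]
{Fractional powers of L\'evy operators in convex domains and applications to stochastic integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-A$ generate an arbitrary symmetric L\'evy process, and let $-A_D$ generate the process killed outside an arbitrary open convex set $D$. We prove that $A^s$ and $A_D^s$ define equivalent $L_p$-norms on functions vanishing outside $D$, for $1<p<\infty$ and $0<2s<1+1/p$. The constants depend only on $p$ and $s$, and the range is optimal. A sharp version for nonsymmetric processes is included. We deduce a parabolic Littlewood-Paley inequality in $D$ and an $L_p$-theory of the Dirichlet problem for $du=(-Au+f)\,dt+g\,dW_t$.
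\end{abstract}

\maketitle

\section{Introduction}

This article concerns generators of L\'evy processes with zero exterior condition. Let $X$ be a L\'evy process in $\R^d$, with law $\bP_x$ when started at $x$, and write $\E_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. Denote by $-A$ the generator of the semigroup $T_tf(x)=\E_xf(X_t)$ on $L_p=L_p(\R^d)$. On smooth functions
$$
-Af(x)=a^{ij}f_{x^ix^j}(x)+b\cdot\nabla f(x)+\int_{\R^d}\big(f(x+y)-f(x)-\nabla f(x)\cdot y\,1_{|y|\le1}\big)\,\nu(dy).
$$
The matrix $(a^{ij})$ and the L\'evy measure $\nu$ may be degenerate, and $\nu$ may be singular.

For a nonempty open set $D\subset\R^d$ put
$$
\tau=\tau_D:=\inf\{t\ge0:X_t\notin D\},\qquad T^D_tf(x):=\E_x[f(X_t);\,t<\tau],
$$
and let $-A_D$ be the generator of $T^D_t$ on $L_p(D)$. Functions on $D$ are always extended by zero. Their smoothness can be measured by the powers of $A_D$, which are defined only implicitly, or by the Fourier multipliers $A^s$. For $0\le\gamma\le2$ let $H^{\psi,\gamma}_p:=\Dom(A^{\gamma/2})$ be the $\psi$-Bessel potential space (cf.\ \cite{FJS}), with norm $\|(1+A)^{\gamma/2}u\|_p$, and let
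$$
\Ho^{\psi,\gamma}_p(D):=\{u\in H^{\psi,\gamma}_p:\ u=0\text{ a.e.\ outside }D\}.
$$
Our main result says that in a convex set the two ways of measuring smoothness agree. Throughout, $p'=p/(p-1)$.

\begin{thm}\label{main}
Let $D\subset\R^d$ be a nonempty open convex set. Suppose that $X$ satisfies

\noindent{\bf (H1)}: there is a constant $\rho\in[1/2,1)$ such that
$$
\bP_0(\xi\cdot X_t>0)\le\rho,\qquad \xi\in\R^d,\ t>0 .
$$
Let $1<p<\infty$ and $0<s<1-\rho/p'$. Then $\Dom(A_D^s)=\Ho^{\psi,2s}_p(D)$, and $C_0^\infty(D)$ is dense in this space. For all $u$ in this space and all $\lambda\ge0$,
\begin{equation}\label{equiv}
N^{-1}\|(\lambda+A)^su\|_{L_p(\R^d)}\le\|(\lambda+A_D)^su\|_{L_p(D)}\le N\|(\lambda+A)^su\|_{L_p(\R^d)},
\end{equation}
where $N$ depends only on $p$, $s$ and $\rho$.
\end{thm}

It leads to the following parabolic Littlewood-Paley inequality up to the boundary.

\begin{thm}\label{LP}
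Let $D$ be as above and let $H$ be a Hilbert space. Suppose {\bf (H1)} and

\noindent{\bf (H2)}: there is a constant $\kappa\ge0$ such that $|\mathrm{Im}\,\psi|\le\kappa\,\mathrm{Re}\,\psi$.

\noindent If $2\le p<\infty$ and $p'>2\rho$, then for every $f\in L_p((0,\infty)\times D,H)$
\begin{equation}\label{eLP}
\int_{\R^d}\int_0^\infty\Big[\int_0^t|A^{1/2}T^D_{t-r}f(r,\cdot)(x)|_H^2\,dr\Big]^{p/2}dt\,dx\le N\int_D\int_0^\infty|f(t,x)|_H^p\,dt\,dx,
\end{equation}
where $N$ depends only on $p$, $\rho$ and $\kappa$.
\end{thm}

The two conditions restrict only the asymmetry of $X$. \emph{Every symmetric L\'evy process satisfies them with $\rho=1/2$ and $\kappa=0$.} In that case \eqref{equiv} holds for $0<2s<1+1/p$, and \eqref{eLP} holds for all $2\le p<\infty$. The constants do not depend on the dimension, the operator or the domain. Some examples are:
\begin{itemize}
\item[(1)] $A=\phi(-\Delta)$ for any Bernstein function $\phi$ with $\phi(0+)=0$, such as $\log(1-\Delta)$ or $-\Delta+(-\Delta)^{\alpha/2}$;
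\item[(2)] $\psi(\xi)=\sum_i|\xi^i|^{\alpha_i}$ with arbitrary orders $\alpha_i\in(0,2]$;
\item[(3)] difference operators given by any symmetric atomic L\'evy measure;
\item[(4)] all strictly $\alpha$-stable processes with $1<\alpha\le2$, symmetric or not, with $\rho=1/\alpha$ and $\kappa=|\tan(\pi\alpha/2)|$ (see \cite[Section VIII.1]{Ber}).
\end{itemize}
The bound on $s$ is optimal for each $\rho$ and $p$ (Proposition \ref{sharp}). Convexity cannot be replaced by smoothness: for a symmetric process in an annulus, the case $s=1/2$ of Theorem \ref{main} can fail for every $p>2$ (Proposition \ref{annulus}).

\vspace{1mm}

For $D=\R^d$, inequality \eqref{eLP} is due to Krylov \cite{Kr} when $A=-\Delta$. I.~Kim, K.-H.~Kim and P.~Kim \cite{KKK} proved it on bounded time intervals for $A=\phi(-\Delta)$ under scaling conditions on $\phi$, and built an $L_p$-theory of stochastic equations on it. See \cite{MP,DR2} for later $L_p$-results in the whole space. Van Neerven, Veraar and Weis \cite{NVW} proved an abstract inequality for operators with a bounded $H^\infty$-calculus. It contains the case $D=\R^d$ of Theorem \ref{LP}, and in a domain it gives \eqref{eLP} with $A_D^{1/2}$ in place of $A^{1/2}$. To obtain Sobolev regularity from it one must identify $\Dom(A_D^{1/2})$. This is a boundary regularity problem, and it is the one solved by Theorem \ref{main}.

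For the Laplacian, the Sobolev theory in nonsmooth domains goes back to Fromm \cite{Fr} for bounded convex domains, and to Jerison and Kenig \cite{JK} for Lipschitz and $C^1$ domains. For nonlocal operators, Grubb \cite{Gr} and Abels and Grubb \cite{AG} treat pseudodifferential operators in smooth and $C^{1+\sigma}$ domains. Dong and Ryu \cite{DR1} treat nondegenerate symmetric stable operators in weighted spaces on $C^{1,\sigma}$ sets, and K.-H.~Kim and Ryu \cite{KR} study stochastic equations on such sets. Norm equivalences for Hardy operators in a half-space are derived from heat kernel bounds in \cite{FM,BM}. More recently, Grube and Ros-Oton \cite{GR} proved boundary regularity for general elliptic operators of a fixed order, and Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} studied the fractional Laplacian in Lipschitz domains.

All these boundary results concern nondegenerate operators of a definite order. For such operators they give finer information than ours in several respects. For instance, the range of $s$ is larger for the fractional Laplacian in a smooth domain. To our knowledge, no $L_p$-Sobolev theory up to the boundary was available for general L\'evy operators, even for $\phi(-\Delta)$ with a general Bernstein function in a ball.

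\vspace{1mm}

Our purpose in proving these theorems is to solve the Dirichlet problem
\begin{equation}\label{spde}
du=(-Au+f)\,dt+\sum_{k=1}^\infty g^k\,dw^k_t\ \text{ in }D,\qquad u=0\ \text{ outside }D,\qquad u(0)=0,
\end{equation}
where the $w^k$ are independent Wiener processes. Let $X$ be symmetric, $D$ convex, $p\ge2$ and $1/p<\gamma<1+1/p$. Theorem \ref{Lptheory} shows that \eqref{spde} has a unique solution with values in $\Ho^{\psi,\gamma}_p(D)$, and that
$$
\E\int_0^T\|u\|^p_{H^{\psi,\gamma}_p}\,dt\le N(p,\gamma,T)\,\E\int_0^T\Big(\|f\|^p_{H^{\psi,\gamma-2}_p}+\|g\|^p_{H^{\psi,\gamma-1}_p(\ell_2)}\Big)dt .
$$
This is the estimate of \cite{KKK}, with a boundary and without scaling conditions. The corresponding elliptic problem is solved for all $1<p<\infty$ in Theorem \ref{elliptic}.

\vspace{1mm}

In this generality there are no transition densities to estimate, so we work on the time axis of the process. The difference between $A^s$ and $A_D^s$ is expressed by the positive operator
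\begin{equation}\label{W}
W_sg(x):=\E_x\int_\tau^\infty\Big(\frac{\tau}{t-\tau}\Big)^{s}e^{-\lambda t}g(X_t)\,\frac{dt}{t},\qquad x\in D .
\end{equation}
Up to a constant and the factor $e^{-\lambda t}$, the weight is the density of the first passage position of an $s$-stable subordinator above $\tau$. This reflects the relation between killing and subordination studied by Song and Vondra\v{c}ek \cite{SV}. The main step is to bound $W_s$ on $L_q$ in the sharp range of $s$. After reversing time, this becomes a Carleson embedding for a random measure built from the excursions of $X$ in $D$. Supporting half-spaces and Sparre Andersen's formula give the Carleson condition with the right constant, but only in conditional mean. We therefore use a covering by Carleson boxes whose sizes are determined by the past of the path (Lemma \ref{cover}).

\vspace{1mm}

Section \ref{s:exc} contains the estimates of the excursions, and Section \ref{s:W} the bound for $W_s$. In Section \ref{s:pot} we relate $W_s$ to fractional powers. Theorems \ref{main} and \ref{LP} are proved in Section \ref{s:proof}, together with the two counterexamples. Section \ref{s:app} treats the Dirichlet problem.

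\vspace{1mm}

We use the following notation. We put $\theta:=1-\rho$ and $(f,g):=\int fg\,dx$, and $|F|$ is the Lebesgue measure of $F$. The letter $N$ denotes constants, not always the same, and $N(\cdots)$ lists their dependence. A hat marks objects attached to the dual process $-X$, which satisfies (H1) and (H2) with the same constants as $X$. Paths are right-continuous with left limits, and $X_{0-}:=X_0$. Standard properties of fractional powers are used as in \cite[Chapter 3]{Ha}. We also use the theorem of Marcinkiewicz and Zygmund that a bounded operator between $L_p$-spaces extends, with the same norm, to Hilbert space valued functions. Unless otherwise stated, $D$ is open and convex and (H1) holds.

\section{Upper bounds of the time spent in excursions}\label{s:exc}

\begin{lemma}\label{SA}
For $z\notin D$, $r>0$ and $n\ge1$,
\begin{align}
\bP_z(X_{kr}\in D\text{ for }1\le k\le n)&\le(n+1)^{-\theta},\label{in}\\
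\bP_z(X_{kr}\notin D\text{ for }1\le k\le n)&\ge\theta n^{-\rho}.\label{out}
\end{align}
\end{lemma}

\begin{proof}
Choose $\xi$ with $\xi\cdot(y-z)>0$ for all $y\in D$, and consider the random walk $S_k=\xi\cdot(X_{kr}-z)$. The probability in \eqref{in} is at most $p_n:=\bP_z(S_1>0,\dots,S_n>0)$. The one in \eqref{out} is at least $q_n:=\bP_z(S_1\le0,\dots,S_n\le0)$. Sparre Andersen's formulas \cite[Section XII.7]{Fe}, valid for every random walk, state that
$$
1+\sum_{n\ge1}p_nw^n=\exp\sum_{n\ge1}\frac{w^n}{n}\bP_z(S_n>0),\qquad
1+\sum_{n\ge1}q_nw^n=\exp\sum_{n\ge1}\frac{w^n}{n}\bP_z(S_n\le0).
$$
By (H1), $p_n$ is at most the $n$-th Taylor coefficient of $(1-w)^{-\rho}$, and $q_n$ is at least that of $(1-w)^{-\theta}$. Hence
$$
p_n\le\prod_{k=1}^n\Big(1-\frac\theta k\Big)\le(n+1)^{-\theta},\qquad
q_n\ge\frac\theta n\prod_{k=1}^{n-1}\Big(1+\frac\theta k\Big)\ge\theta n^{\theta-1},
$$
where we used $1+\theta/k\ge(1+1/k)^\theta$.
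\end{proof}

Consider the random closed set
$$
M:=\{t\ge0:\ X_t\notin D\ \text{ or }\ X_{t-}\notin D\}.
$$
Left limits are included so that the definition is symmetric under time reversal. For every $x$,
\begin{equation}\label{debut}
\inf M=\tau\qquad\bP_x\text{-a.s.}
\end{equation}
Indeed, the exit times from the sets $\{y:\mathrm{dist}(y,D^c)>1/n\}$ increase to some $\sigma\le\inf M\le\tau$. By quasi-left-continuity, $X_\sigma\notin D$ a.s.\ on $\{\sigma<\infty\}$, so $\sigma=\tau$.

By a \emph{gap} we mean a component of $[0,\infty)\setminus M$ whose left endpoint lies in $M$. Applying \eqref{debut} after each rational time, we see that a.s.\ $X$ is outside $D$ at the right endpoint of every bounded gap. Put $\beta(t):=\sup(M\cap[0,t])$, with $\sup\emptyset=-\infty$. For $\ell,h>0$ define
$$
\Lambda(\ell,h):=\big|\{t\ge0:\ \beta(t)\le\ell,\ 0<t-\beta(t)\le h\}\big|=\sum_I\min(|I|,h),
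$$
where the sum is over the gaps $I$ with left endpoint in $[0,\ell]$. Finally let
$$
K(\varepsilon):=\varepsilon^{-\rho}\quad(0<\varepsilon\le1),\qquad K(\varepsilon):=\varepsilon^{-\theta}\quad(\varepsilon\ge1).
$$

\begin{lemma}\label{gap}
For all $x\in\R^d$ and $\ell,\varepsilon>0$,
$$
\E_x\Lambda(\ell,\ell/\varepsilon)\le N(\rho)K(\varepsilon)\,\ell .
$$
\end{lemma}

\begin{proof}
Write $h=\ell/\varepsilon$, and first let $h\ge\ell$. If $t$ is counted in $\Lambda(\ell,h)$, then $t\le2h$, $\tau\le\ell$, and $X$ stays in $D$ during $(\ell,t]$. For $t\ge3\ell$ this forces $X_{\tau+2k\ell}\in D$ for $1\le k\le n:=\lfloor(t-\ell)/(2\ell)\rfloor$. Since $X_\tau\notin D$, the strong Markov property and \eqref{in} bound the probability of this event by $(n+1)^{-\theta}\le(3\ell/t)^\theta$. The last bound is trivial for $t<3\ell$. Thus
$$
\E_x\Lambda(\ell,h)\le\int_0^{2h}(3\ell/t)^\theta\,dt\le6\,\ell^\theta h^\rho=6\,\varepsilon^{-\rho}\ell .
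$$

Now let $h\le\ell$. For $0<r\le\ell$ let $m(r)$ be the number of gaps longer than $r$ with left endpoint in $[0,\ell]$, so that $\Lambda(\ell,h)=\int_0^hm(r)\,dr$. Let $\sigma_k$ be the right endpoint of the $k$-th gap longer than $r$, with $\sigma_k=\infty$ if there is no such gap. These are stopping times, and $m(r)\le1+\#\{k:\sigma_k\le\ell\}$. With $n=\lceil\ell/r\rceil$ put
$$
E_k:=\{\sigma_k\le\ell,\ X_{\sigma_k+jr}\notin D\text{ for }1\le j\le n\}.
$$
On $E_k$ no gap longer than $r$ meets $[\sigma_k,\sigma_k+nr]$, and so $\sigma_{k+1}>\ell$. Hence the events $E_k$ are disjoint. By the strong Markov property and \eqref{out},
$$
1\ge\sum_k\bP_x(E_k)\ge\theta n^{-\rho}\sum_k\bP_x(\sigma_k\le\ell).
$$
Therefore $\E_xm(r)\le3\theta^{-1}(\ell/r)^\rho$, and $\E_x\Lambda(\ell,h)\le3\theta^{-2}\ell^\rho h^\theta=3\theta^{-2}\varepsilon^{-\theta}\ell$.
\end{proof}

\section{Upper bounds of $W_s$}\label{s:W}

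We begin with a deterministic covering lemma. The function $Q$ below is the reflected primitive familiar from the rising sun lemma and from queueing theory. What matters for us is that $Q(v)$ depends only on the values of $G$ before time $v$.

\begin{lemma}\label{cover}
Let $G\ge0$ be integrable on $\R$ and vanish on $(-\infty,0)$. Put
$$
Q(v):=\sup_{a\le v}\int_a^v(2G(y)-1)\,dy .
$$
If $r>0$ and $\int_{t-r}^tG(v)\,dv>r$, then
$$
\int_0^t1_{\{2Q(v)\ge\max(t-v,\,r)\}}\,\frac{G(v)}{Q(v)}\,dv\ge\frac18 .
$$
\end{lemma}

\begin{proof}
Let $\Phi(v)=\int_0^v(2G-1)\,dy$. Then $Q(v)=\Phi(v)-\min_{a\le v}\Phi(a)$. So $Q$ is continuous, $Q(0)=0$, and $Q-\Phi$ is constant on any interval where $Q>0$. By assumption $h:=Q(t)>r$. Let
$$
v_0:=\sup\{v\in[0,t]:\ 2Q(v)\le\max(t-v,h)\},\qquad L:=\max(t-v_0,h).
$$
Then $v_0<t$ and $2Q(v_0)=L$. On $[v_0,t]$ we have $2Q(v)\ge\max(t-v,h)>0$. Thus on this interval the indicator equals one, and
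$$
h-Q(v)=2\int_v^tG(y)\,dy-(t-v).
$$
This gives $Q(v)\le h+t-v\le2L$. Taking $v=v_0$, it also gives
$$
2\int_{v_0}^tG(y)\,dy=h+(t-v_0)-L/2\ge L/2.
$$
Hence $\int_{v_0}^tG/Q\,dv\ge1/8$.
\end{proof}

Let $\PP:=\int_{\R^d}\bP_x\,dx$, and let $\EE$ denote integration with respect to this $\sigma$-finite measure. It is invariant under the shifts $X\mapsto X_{a+\cdot}$, and $\EE g(X_t)=\int g\,dx$. By the duality lemma \cite[Lemma II.2]{Ber}, for every $T>0$ the reversed path $(X_{(T-t)-})_{0\le t\le T}$ has under $\PP$ the same law as $(X_t)_{0\le t\le T}$ has under $\hat\PP$. For a Borel function $g\ge0$ and $\varepsilon>0$ define
$$
Z_\varepsilon g:=\frac1{\varepsilon\tau}\int_\tau^{(1+\varepsilon)\tau}g(X_t)\,dt\quad\text{if }0<\tau<\infty,
$$
and $Z_\varepsilon g:=0$ otherwise.

\begin{lemma}\label{weak}
For all $\varepsilon,y>0$ and $1<q<\infty$,
\begin{align}
\PP(Z_\varepsilon g>y)&\le N(\rho)K(\varepsilon)\,y^{-1}\|g\|_1,\label{w11}\\
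\EE(Z_\varepsilon g)^q&\le N(q,\rho)K(\varepsilon)\|g\|_q^q.\label{sqq}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{w11} we may assume that $y=1$ and $g\in L_1$. Fix $T>0$ and let
$$
E:=\{Z_\varepsilon g>1,\ (1+\varepsilon)\tau\le T\}.
$$
As in Calder\'on's transference argument, we use shift invariance to write
$$
T\,\PP(E)=\EE\,\big|\{a\in[0,T]:X_{a+\cdot}\in E\}\big| .
$$
Reverse the path at time $2T$. This reflects the set $M\cap[0,2T]$. Suppose that $X_{a+\cdot}\in E$, let $\tau_a$ be the exit time of this shifted path, and put $t=2T-a$. By \eqref{debut} and Fubini's theorem, apart from a null set of pairs $(a,X)$, the reversed path satisfies $t-\beta(t)=\tau_a$. The interval $[a+\tau_a,a+(1+\varepsilon)\tau_a]\subset[0,2T]$ is reflected onto $[\beta(t)-\varepsilon\tau_a,\beta(t)]$. Consequently
\begin{equation}\label{rev}
T\,\PP(E)\le\hat\EE|F|,
\end{equation}
where, with $G(v):=g(X_v)1_{[0,2T]}(v)$ and $r(t):=\varepsilon(t-\beta(t))$,
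$$
F:=\Big\{t\in[0,2T]:\ 0<r(t)<\infty,\ \int_{\beta(t)-r(t)}^{\beta(t)}G(v)\,dv>r(t)\Big\}.
$$

Since $\hat\EE\int G\,dv=2T\|g\|_1$, the function $G$ is integrable for a.e.\ path. Define $Q$ as in Lemma \ref{cover}. Apply that lemma to the pair $(\beta(t),r(t))$ for each $t\in F$, and integrate in $t$. We obtain
$$
|F|\le8\int_0^{2T}1_{\{Q(v)>0\}}\frac{G(v)}{Q(v)}\,\Lambda_v\,dv,
$$
where
$$
\Lambda_v:=\big|\{t:\ v\le\beta(t)\le v+2Q(v),\ \ 0<t-\beta(t)\le2Q(v)/\varepsilon\}\big| .
$$
For fixed $v$ the path is a.s.\ continuous at $v$. In that case $\Lambda_v$ is the quantity $\Lambda(\ell,\ell/\varepsilon)$ of the shifted path $X_{v+\cdot}$, evaluated at $\ell=2Q(v)$. Both $G(v)$ and $Q(v)$ are determined by the path up to time $v$. So the Markov property at $v$ and Lemma \ref{gap} for the dual process give
$$
\hat\EE|F|\le NK(\varepsilon)\int_0^{2T}\hat\EE G(v)\,dv=2TNK(\varepsilon)\|g\|_1 .
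$$
Combining this with \eqref{rev} and letting $T\to\infty$ proves \eqref{w11}.

Since $Z_\varepsilon g\le Z_\varepsilon(g1_{\{g>y/2\}})+y/2$, it follows that
$$
\PP(Z_\varepsilon g>y)\le NK(\varepsilon)\,y^{-1}\int_{\{g>y/2\}}g\,dx.
$$
Multiplying by $qy^{q-1}$ and integrating in $y$ gives \eqref{sqq}.
\end{proof}

Recall that $W_sg$ is defined in $D$ by \eqref{W}. We set $W_sg=0$ outside $D$.

\begin{thm}\label{Wbound}
Let $1<q<\infty$, $\lambda\ge0$ and $-\theta/q<s<1-\rho/q$. Then
$$
\|W_sg\|_q\le N(q,s,\rho)\|g\|_q,\qquad g\in L_q .
$$
\end{thm}

\begin{proof}
We may assume that $g\ge0$. Split the integral in \eqref{W} into the pieces $2^{j-1}\tau<t-\tau\le2^j\tau$, $j\in\mathbb Z$. Since $|s|<1$,
$$
W_sg(x)\le4\sum_{j\in\mathbb Z}\frac{2^{j(1-s)}}{1+2^j}\,\E_xZ_{2^j}g .
$$
By Jensen's inequality and \eqref{sqq},
$$
\|W_sg\|_q\le N\Big(\sum_{j\le0}2^{j(1-s-\rho/q)}+\sum_{j>0}2^{-j(s+\theta/q)}\Big)\|g\|_q ,
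$$
and both series converge.
\end{proof}

\section{Potentials of the free and the killed process}\label{s:pot}

Fix $\lambda>0$. For $0<s\le1$ put $R^s:=(\lambda+A)^{-s}$ and $R^s_D:=(\lambda+A_D)^{-s}1_D$. These are bounded operators on $L_p$, and
$$
R^s_Dh(x)=\frac1{\Gamma(s)}\,\E_x\int_0^\tau v^{s-1}e^{-\lambda v}h(X_v)\,dv .
$$
The same formula with $\infty$ in place of $\tau$ gives $R^s$. If $u$ is smooth, has all derivatives in $L_p\cap L_\infty$ and vanishes outside $D$, then $u(X_\tau)=0$ on $\{\tau<\infty\}$. Dynkin's formula then gives
\begin{equation}\label{dynkin}
u=R^1_D(\lambda+A)u .
\end{equation}

\begin{lemma}\label{approx}
Let $1<p<\infty$, $f\in L_p$ and $t>0$.

{\rm(i)} Suppose that the open sets $D_n$ increase to $D$, or that $D_n=\{x:\mathrm{dist}(x,D)<1/n\}$. Then $R^s_{D_n}f\to R^s_Df$ in $L_p$.

{\rm(ii)} $(1_DT_{t/n}1_D)^nf\to T^D_tf$ in $L_p$. In particular, the adjoints of $T^D_t$ and $R^s_D$ are $\hat T^D_t$ and $\hat R^s_D$.
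\end{lemma}

\begin{proof}
Fix a path starting from $0$, and let $C$ be the closure of its range on $[0,t]$. The set $\{x:x+C\subset\overline D\}$ is convex, so its boundary has measure zero. At its interior points $x+C\subset D$, because $D$ is the interior of $\overline D$. Thus for $\PP$-a.e.\ path, either $X([0,t])$ lies in a compact subset of $D$, or $X_v\notin\overline D$ for some $v\le t$. In both cases the indicators of
$$
\{\tau_{D_n}>t\}\qquad\text{and}\qquad\{X_{kt/n}\in D\text{ for }0\le k\le n\}
$$
converge to the indicator of $\{\tau_D>t\}$; for the second we use right-continuity. Dominated convergence, with majorant $T_t|f|$, proves (ii) and shows that $T^{D_n}_tf\to T^D_tf$ in $L_p$. Integration in $t$ gives (i).
\end{proof}

\begin{lemma}\label{ident}
Let $0<s<1$ and $c_s:=\pi^{-1}\sin\pi s$. For every Borel function $h\ge0$,
\begin{align}
1_DR^sh&=R^s_Dh+c_sW_sR^sh,\label{id1}\\
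1_DR^sh&=R^s_Dh+c_sR^s_DW_{-s}h.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
For $0<a<v$, the substitution $y=v(t-a)/(a(v-t))$ gives
\begin{equation}\label{beta}
c_s\int_a^v\Big(\frac a{t-a}\Big)^s(v-t)^{s-1}\,\frac{dt}t=c_sv^{s-1}\int_0^\infty\frac{y^{-s}}{1+y}\,dy=v^{s-1}.
\end{equation}
Let $x\in D$. By the Markov property at deterministic times and Tonelli's theorem,
\begin{align*}
\Gamma(s)W_sR^sh(x)&=\E_x\int_\tau^\infty e^{-\lambda v}h(X_v)\int_\tau^v\Big(\frac\tau{t-\tau}\Big)^s(v-t)^{s-1}\frac{dt}t\,dv,\\
\Gamma(s)R^s_DW_{-s}h(x)&=\E_x\int_\tau^\infty e^{-\lambda v}h(X_v)\int_0^\tau\Big(\frac{v-\tau}{\tau-r}\Big)^sr^{s-1}\frac{dr}{v-r}\,dv .
\end{align*}
Both inner integrals equal $v^{s-1}/c_s$. For the first use \eqref{beta} with $a=\tau$, and for the second use it with $a=v-\tau$ and $t=v-r$. So the last terms in \eqref{id1} and \eqref{id2} both equal
$$
\frac1{\Gamma(s)}\E_x\int_\tau^\infty v^{s-1}e^{-\lambda v}h(X_v)\,dv,
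$$
which proves the two identities.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{LP}}\label{s:proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The domain of $(\lambda+A)^s$ does not depend on $\lambda\ge0$, and on this domain $(\lambda+A)^su\to A^su$ as $\lambda\downarrow0$. The same holds for $A_D$. So we fix $\lambda>0$ and write $B:=\lambda+A_D$. All constants will be independent of $\lambda$.

{\bf Step 1}. Let $0<s<1-\rho/p'$. By Theorem \ref{Wbound}, the operator $1_D-c_s\hat W_s$ is bounded on $L_{p'}$. By \eqref{id1}, $\hat R^s_D=(1_D-c_s\hat W_s)\hat R^s$. Taking adjoints, we get $R^s_D=R^s(1_D-c_s\hat W_s)^*$, and so
\begin{equation}\label{forward}
\|(\lambda+A)^sR^s_Df\|_p\le N\|f\|_p,\qquad f\in L_p .
\end{equation}
This proves the inclusion $\Dom(B^s)\subset\Ho^{\psi,2s}_p(D)$ and the first inequality in \eqref{equiv}. Steps 2--4 prove the opposite inclusion and the second inequality.

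{\bf Step 2}. Let $0<s<\theta/p$. Then $W_{-s}$ is bounded on $L_p$, and $1_DR^s=R^s_D(1+c_sW_{-s})$ by \eqref{id2}. Hence $1_Du\in\Dom(B^s)$ for every $u\in H^{\psi,2s}_p$, and
\begin{equation}\label{mult}
\|B^s(1_Du)\|_p\le N\|(\lambda+A)^su\|_p .
\end{equation}

{\bf Step 3}. Let $\rho/p<s<1$ and $u\in\Ho^{\psi,2s}_p(D)$. Let $u_n$ be the convolution of $u$ with a standard mollifier supported in $\{|x|<1/n\}$. It vanishes outside the open convex set $D_n=\{x:\mathrm{dist}(x,D)<1/n\}$. By \eqref{dynkin} and \eqref{id1}, applied in $D_n$, we have $u_n=R^s_{D_n}v_n$, where
$$
v_n:=R^{1-s}_{D_n}(\lambda+A)u_n=\big(1_{D_n}-c_{1-s}W^{D_n}_{1-s}\big)(\lambda+A)^su_n .
$$
Here $W^{D_n}_{1-s}$ is the operator \eqref{W} for the set $D_n$. Since $1-s<1-\rho/p$ and the constant in Theorem \ref{Wbound} does not depend on the set,
$$
\|v_n\|_p\le N\|(\lambda+A)^su_n\|_p\le N\|(\lambda+A)^su\|_p .
$$
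Let $v$ be a weak limit of a subsequence of $v_n$. For $f\in L_{p'}$, Lemma \ref{approx} gives, along this subsequence,
$$
(u,f)=\lim\,(v_n,\hat R^s_{D_n}f)=(v,\hat R^s_Df).
$$
Thus $u=R^s_Dv\in\Dom(B^s)$ and $\|B^su\|_p\le N\|(\lambda+A)^su\|_p$.

{\bf Step 4}. Let $\theta/p\le s\le\rho/p$. We apply Steps 1 and 3 to subordinate processes and chain local interpolation inequalities, in the spirit of Wolff \cite{Wo}. We need the following consequence of the transference theorem of Coifman and Weiss \cite{CW}. If $C$ is invertible and $-C$ generates a positive contraction $C_0$-semigroup on an $L_p$-space, then
\begin{equation}\label{bip}
\|C^{iy}\|\le N(p)e^{\pi|y|},\qquad y\in\R .
\end{equation}
For $\delta>0$ this applies to the bounded operator
$$
B_\delta:=B(1+\delta B)^{-1}=\delta^{-1}\big(1-(1+\delta B)^{-1}\big).
$$
For $0<r<1$ let $n(r)\in(0,\infty)$ be the best constant in
$$
\|B_\delta^ru\|_p\le n(r)\|(\lambda+A)^ru\|_p,\qquad u\in\Ho^{\psi,2r}_p(D).
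$$

The interval $J:=(\rho/p,1-\rho/p')$ has length $\theta$. Let $m$ be its midpoint, put $h:=\theta^2/(8p)$, and let $r_0<\dots<r_l$ be the points of $s+h\mathbb Z$ in $[\theta/(2p),m]$. Then $r_0<\theta/p$ and $r_l\in J$. Since $B_\delta^r=(1+\delta B)^{-r}B^r$ on $\Dom(B^r)$, Steps 2 and 3 show that $n(r_0)$ and $n(r_l)$ are at most $N$, uniformly in $\delta$.

Fix $0<k<l$ and put $b:=r_k/m\in[\theta/(2p),1)$. Subordinate $X$ by an independent subordinator with Laplace exponent $z\mapsto(\lambda+z)^b-\lambda^b$. Conditioning on the subordinator shows that the new L\'evy process satisfies (H1) with the same $\rho$. Its generator $-\tilde A$ satisfies $\lambda^b+\tilde A=(\lambda+A)^b$. Put $C:=\lambda^b+\tilde A_D$. For $r\in\{r_{k-1},r_k,r_{k+1}\}$ we have $r/b\in J$, because $h/b\le\theta/4$. So Steps 1 and 3 for the new process show that $\Dom(C^{r/b})=\Ho^{\psi,2r}_p(D)$, and that $\|C^{r/b}u\|_p$ is comparable to $\|(\lambda+A)^ru\|_p$. For these three values of $r$ we thus have
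$$
N^{-1}n(r)\le\|B_\delta^rC^{-r/b}\|\le Nn(r).
$$
Apply the three lines theorem to $z\mapsto e^{z^2}B_\delta^zC^{-z/b}$ on the strip $r_{k-1}\le\mathrm{Re}\,z\le r_{k+1}$. By \eqref{bip} for $B_\delta$ and $C$, we get
$$
n(r_k)\le N_1\,n(r_{k-1})^{1/2}n(r_{k+1})^{1/2},\qquad N_1=N_1(p,s,\rho)\ge1 .
$$
Hence the finite sequence $\log n(r_k)+k^2\log N_1$, $0\le k\le l$, is convex. It is bounded above by the larger of its two end values, so $n(s)\le N(p,s,\rho)$.

Now let $u\in\Ho^{\psi,2s}_p(D)$ and $v_\delta:=B_\delta^su$. Then $\|v_\delta\|_p\le N\|(\lambda+A)^su\|_p$ and $u=(B^{-1}+\delta)^sv_\delta$. As $\delta\downarrow0$, $(B^{-1}+\delta)^s\to B^{-s}$ in operator norm. So $u=B^{-s}v$ for a weak limit point $v$ of $v_\delta$. This completes the proof of \eqref{equiv} and of the equality of the domains.

{\bf Step 5}. It remains to prove the density of $C^\infty_0(D)$. Let $u=R^s_Df$, and let $D_n$ be bounded open convex sets increasing to $D$, with $\overline D_n\subset D$. By Lemma \ref{approx}, $u_n:=R^s_{D_n}f\to u$ in $L_p$. By \eqref{forward} for $D_n$, this sequence is bounded in the reflexive space $H^{\psi,2s}_p$, so it converges weakly to $u$ there. Mollification shows that each $u_n$ lies in the closure of $C_0^\infty(D)$ in $H^{\psi,2s}_p$. This closure is weakly closed, and therefore it contains $u$.
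\qed

\vspace{2mm}

The next lemma collects the known abstract maximal regularity results that we need.

\begin{lemma}\label{MR}
Assume {\rm(H2)}. Let $2\le p<\infty$, $\lambda>0$, $B=\lambda+A_D$ and $S_t=e^{-\lambda t}T^D_t$. Then $S_t$ is a bounded analytic semigroup on $L_p(D)$. For scalar $F$ and $H$-valued $G$,
\begin{align}
\Big\|B\int_0^tS_{t-r}F(r)\,dr\Big\|&\le N\|F\|,\label{dmr}\\
\Big\|\Big[\int_0^t|B^{1/2}S_{t-r}G(r)|_H^2\,dr\Big]^{1/2}\Big\|&\le N\big\||G|_H\big\|,\label{smr}
\end{align}
where the norms are those of $L_p((0,\infty)\times D)$ and $N=N(p,\kappa)$.
\end{lemma}

\begin{proof}
By (H2) and Plancherel's theorem, $T_z$ is a holomorphic family of contractions on $L_2$ in the sector $|\arg z|<\arctan(1/(1+\kappa))$. By Lemma \ref{approx}(ii) and Vitali's theorem, $S_t$ extends to such a family as well. Moreover $S_t$ is positive and contractive on every $L_q(D)$, $1\le q\le\infty$, and $B$ is injective.

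Consider any semigroup with these properties on a $\sigma$-finite measure space. It is bounded analytic on $L_p$ by Stein interpolation, and it satisfies \eqref{dmr} by Lamberton's theorem \cite{La}. Since it is positive, contractive and bounded analytic on $L_p$, its negative generator has a bounded $H^\infty$-calculus of angle less than $\pi/2$ \cite[Corollary 5.2]{KW}. For such operators \eqref{smr} is \cite[Theorem 1.1 and (1.4)]{NVW}; by separability it is enough to take $H=\ell_2$.

Suppose that, for fixed $p$ and $\kappa$, the best constants were unbounded along a sequence of data $(d,X,D,\lambda)$. The direct sum of the corresponding semigroups, on the disjoint union of the domains, has all the properties listed in the first paragraph. So it satisfies both inequalities with a finite constant, which is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{LP}.}
Let $\lambda>0$. The condition $p'>2\rho$ allows $s=1/2$ in \eqref{forward}. Also $A^{1/2}R^{1/2}=(1-\lambda R^1)^{1/2}$ has norm at most $2$, by the binomial series. So $A^{1/2}B^{-1/2}:L_p(D)\to L_p$ has norm at most $N(p,\rho)$. For each $t$, apply its extension to $L_2((0,t),H)$-valued functions to $r\mapsto B^{1/2}S_{t-r}f(r)$. Together with \eqref{smr}, this gives \eqref{eLP} with $e^{-\lambda(t-r)}T^D_{t-r}$ in place of $T^D_{t-r}$. Let $\lambda\downarrow0$ and use monotone convergence.
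\qed

\vspace{2mm}

The next two results show the limits of Theorem \ref{main}. In both proofs $\lambda=1$.

\begin{prop}\label{sharp}
For each $\rho\in[1/2,1)$ there is a L\'evy process on $\R$ satisfying {\rm(H1)} and {\rm(H2)} such that, for $D=(0,\infty)$, $1<p<\infty$ and $1-\rho/p'\le s<1$, the space $\Dom(A_D^s)$ is not contained in $H^{\psi,2s}_p$.
\end{prop}

\begin{proof}
Let $X$ be strictly stable of index $1/\rho$ with no positive jumps (Brownian motion if $\rho=1/2$). It is covered by example (4). Suppose the inclusion holds. By the closed graph theorem $V=(1+A)^sR^s_D$ is bounded on $L_p$, and $\hat R^s_D=V^*\hat R^s$. By \eqref{id1}, $c_s\hat W_s\varphi=1_D\varphi-V^*\varphi$ for $\varphi\in C_0^\infty(\R)$. Hence $\|\hat W_s\varphi\|_{p'}\le N\|\varphi\|_{p'}$. By monotone convergence this bound extends to the $L_{p'}$-function
$$
g(y):=\frac{|y|^{-1/p'}}{\log(1/|y|)}\,1_{\{0<|y|<1/2\}} .
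$$
The dual process has no negative jumps. Started from $x>0$, it leaves $D$ in finite time at the point $0$, so
$$
\hat W_sg(x)=\hat\E_x\int_0^\infty\Big(\frac\tau v\Big)^s\frac{e^{-\tau-v}}{\tau+v}\,\hat T_vg(0)\,dv .
$$
By scaling, $\hat T_vg(0)\ge c\,v^{-\rho/p'}/\log(1/v)$ for small $v$, with $c>0$. Since $s+\rho/p'\ge1$, we get $\hat W_sg=\infty$ throughout $D$, a contradiction.
\end{proof}

\begin{prop}\label{annulus}
Let $d=2$, $\psi(\xi)=|\xi^1|$, $D=\{1<|x|<2\}$ and $2<p<\infty$. Then $\Dom(A_D^{1/2})$ is not contained in $H^{\psi,1}_p$.
\end{prop}

\begin{proof}
Otherwise $(1+A)^{1/2}R_D^{1/2}$ is bounded on $L_p$. This operator commutes with multiplication by bounded functions of $x^2$. So for $u:=R^{1/2}_D1_D$, the functions $u(\cdot,x^2)$ are bounded in the classical Bessel potential space $H^{1/2}_p(\R)$, uniformly for a.e.\ $x^2$. When $|x^2|<1$ they vanish near the origin. The Sobolev embedding then gives $u(x)\le N|x^1|^{1/2-1/p}$ for a.e.\ $x$ with $|x^2|<1$.

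On the other hand, points are polar for the Cauchy process. Started from $x^1\neq0$, it a.s.\ stays at a positive distance from $0$ on bounded time intervals. Let $\sigma$ be its exit time from $(-3/2,3/2)$. By Fatou's lemma,
$$
\liminf_{x^2\uparrow1}u(x^1,x^2)\ge\pi^{-1/2}\,\E_{x^1}\int_0^\sigma v^{-1/2}e^{-v}\,dv\ge c>0,\qquad0<x^1<1 .
$$
Averaging over $x^1\in(0,\delta)$ gives $c\le N\delta^{1/2-1/p}$, which is false for small $\delta$.
\end{proof}

\section{An application}\label{s:app}

We now solve the Dirichlet problem. For $-2\le\gamma<0$ let $H^{\psi,\gamma}_p$ be the dual of $H^{\bar\psi,-\gamma}_{p'}$. Since $C^\infty_0(\R^d)$ is dense in the latter space, $H^{\psi,\gamma}_p$ consists of the distributions $f$ of the form
$$
(f,\varphi)=(h,(1+\hat A)^{-\gamma/2}\varphi),\qquad h\in L_p.
$$
We write $h=(1+A)^{\gamma/2}f$, so that the norm of $f$ is $\|h\|_p$. For sequences $g=(g^1,g^2,\dots)$, the norm in $H^{\psi,\gamma}_p(\ell_2)$ is $\big\||(1+A)^{\gamma/2}g|_{\ell_2}\big\|_p$.

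In this section $B=1+A_D$ and $S_t=e^{-t}T^D_t$. The adjoint of $B$ is $\hat B=1+\hat A_D$, and \eqref{dynkin} gives
\begin{equation}\label{test}
\hat B\varphi=1_D(1+\hat A)\varphi,\qquad\varphi\in C_0^\infty(D).
\end{equation}

\begin{lemma}\label{restr}
Let $1<p<\infty$ and $\rho/p-1<r<\theta/p$. There is a linear map $J_r:H^{\psi,2r}_p\to L_p(D)$, of norm at most $N(p,r,\rho)$, such that
$$
(f,\varphi)=(J_rf,\hat B^{-r}\varphi),\qquad\varphi\in C_0^\infty(D).
$$
\end{lemma}

\begin{proof}
For $r\ge0$ take $J_rf=B^r(1_Df)$ and use \eqref{mult}. For $r<0$, Theorem \ref{main} for the dual process shows that $\hat B^r:L_{p'}(D)\to H^{\bar\psi,-2r}_{p'}$ is bounded. Let $J_r$ be its adjoint.
\end{proof}

The elliptic problem needs only (H1).

\begin{thm}\label{elliptic}
Let $1<p<\infty$ and
\begin{equation}\label{range}
2\rho/p<\gamma<2-2\rho/p' .
\end{equation}
For every $f\in H^{\psi,\gamma-2}_p$ there is a unique $u\in\Ho^{\psi,\gamma}_p(D)$ such that
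$$
(u,(1+\hat A)\varphi)=(f,\varphi),\qquad\varphi\in C_0^\infty(D).
$$
It satisfies $\|u\|_{H^{\psi,\gamma}_p}\le N(p,\gamma,\rho)\|f\|_{H^{\psi,\gamma-2}_p}$.
\end{thm}

\begin{proof}
Put $s=\gamma/2$. By Theorem \ref{main}, \eqref{test} and Lemma \ref{restr}, the equation says that
$$
(B^su,\hat B^{1-s}\varphi)=(J_{s-1}f,\hat B^{1-s}\varphi),\qquad\varphi\in C_0^\infty(D).
$$
Since $1-s<1-\rho/p$, Theorem \ref{main} for the dual process shows that the functions $\hat B^{1-s}\varphi$ are dense in $L_{p'}(D)$. So the equation is equivalent to $u=B^{-s}J_{s-1}f$, and the estimate follows from \eqref{equiv}.
\end{proof}

Let $w^1,w^2,\dots$ be independent Wiener processes with respect to a complete filtration on a probability space $\Omega$, and let $\mathcal P$ be the predictable $\sigma$-field. For $T\in(0,\infty)$ put
$$
\bH^{\psi,\gamma}_p(T):=L_p(\Omega\times(0,T),\mathcal P,H^{\psi,\gamma}_p).
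$$
Define $\bH^{\psi,\gamma}_p(T,\ell_2)$ and $\mathring\bH^{\psi,\gamma}_p(D,T)$ in the same way from $H^{\psi,\gamma}_p(\ell_2)$ and $\Ho^{\psi,\gamma}_p(D)$.

\begin{defn}
A function $u\in\mathring\bH^{\psi,\gamma}_p(D,T)$ is a solution of \eqref{spde} if, for each $\varphi\in C_0^\infty(D)$,
$$
(u(t),\varphi)=\int_0^t\big[-(u(r),\hat A\varphi)+(f(r),\varphi)\big]\,dr+\sum_k\int_0^t(g^k(r),\varphi)\,dw^k_r
$$
for almost all $(\omega,t)$.
\end{defn}

For symmetric processes, the hypotheses of the next theorem reduce to $p\ge2$ and $1/p<\gamma<1+1/p$.

\begin{thm}\label{Lptheory}
Let $D$ be a nonempty open convex set. Assume {\rm(H1)}, {\rm(H2)}, $2\le p<\infty$ and \eqref{range}. For any $f\in\bH^{\psi,\gamma-2}_p(T)$ and $g\in\bH^{\psi,\gamma-1}_p(T,\ell_2)$, problem \eqref{spde} has a unique solution $u\in\mathring\bH^{\psi,\gamma}_p(D,T)$. It satisfies
\begin{equation}\label{apriori}
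\|u\|_{\bH^{\psi,\gamma}_p(T)}\le N\big(\|f\|_{\bH^{\psi,\gamma-2}_p(T)}+\|g\|_{\bH^{\psi,\gamma-1}_p(T,\ell_2)}\big),
\end{equation}
where $N$ depends only on $p$, $\gamma$, $\rho$, $\kappa$ and $T$.
\end{thm}

\begin{proof}
After multiplying $u$, $f$ and $g$ by $e^{-t}$, we may replace $A$ by $1+A$ in the equation. Put $s=\gamma/2$.

{\bf Step 1}. We prove uniqueness. Let $u$ be a solution with $f=g=0$. By Theorem \ref{main} and \eqref{test}, for almost all $(\omega,t)$,
$$
(u(t),\varphi)=-\int_0^t(B^su(r),\hat B^{1-s}\varphi)\,dr
$$
for all $\varphi$ in a countable subset of $C_0^\infty(D)$ that is dense in $\Dom(\hat B^{1-s})$. By continuity the identity holds for all $\varphi\in\Dom(\hat B^{1-s})$, in particular for $\varphi=\hat B^{-1}\chi$ with $\chi\in L_{p'}(D)$. So $U:=B^{-1}u$ satisfies $U(t)=-\int_0^tBU(r)\,dr$. Since $-B$ generates a $C_0$-semigroup, $U=0$.

{\bf Step 2}. We construct $u$ and prove \eqref{apriori}. Since $p\ge2$ and $\rho\ge\theta$,
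$$
\frac\rho p-1<s-1<s-\frac12<\theta+\frac\rho p-\frac12=\frac\theta p-(\rho-\theta)\Big(\frac12-\frac1p\Big)\le\frac\theta p .
$$
So Lemma \ref{restr} allows us to define $F:=J_{s-1}f$ and $G^k:=J_{s-1/2}g^k$. The norms of $F$ and $|G|_{\ell_2}$ in $L_p(\Omega\times(0,T)\times D)$ are bounded by the right-hand side of \eqref{apriori}. Put
$$
z_1(t):=\int_0^tS_{t-r}F(r)\,dr,\qquad z_2(t):=\sum_k\int_0^tS_{t-r}G^k(r)\,dw^k_r .
$$
By \eqref{dmr}, \eqref{smr} and the Burkholder-Davis-Gundy inequality, the same bound holds for $Bz_1$ and $B^{1/2}z_2$. By Theorem \ref{main},
$$
u:=B^{-s}\big(Bz_1+B^{1/2}z_2\big)
$$
belongs to $\mathring\bH^{\psi,\gamma}_p(D,T)$ and satisfies \eqref{apriori}.

{\bf Step 3}. We check the equation. For $\chi_1,\chi_2\in\Dom(\hat B)$, the two convolutions satisfy the usual weak identities
\begin{align*}
(z_1(t),\chi_1)&=\int_0^t(F-Bz_1,\chi_1)\,dr,\\
(z_2(t),\chi_2)&=-\int_0^t(B^{1/2}z_2,\hat B^{1/2}\chi_2)\,dr+\sum_k\int_0^t(G^k,\chi_2)\,dw^k_r .
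\end{align*}
By density these hold for $\chi_1\in L_{p'}(D)$ and $\chi_2\in\Dom(\hat B^{1/2})$. Given $\varphi\in C_0^\infty(D)$, take $\chi_1=\hat B^{1-s}\varphi$ and $\chi_2=\hat B^{1/2-s}\varphi$, and add the two identities. By Lemma \ref{restr}, we obtain
$$
(u(t),\varphi)=\int_0^t\big[-(u,\hat B\varphi)+(f,\varphi)\big]\,dr+\sum_k\int_0^t(g^k,\varphi)\,dw^k_r .
$$
Since $u$ vanishes outside $D$, \eqref{test} shows that this is the required equation.
\end{proof}

\end{document}
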